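\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathcal I}
\newcommand{\C}{\mathcal C}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\XX}{\mathcal X}
\newcommand{\HH}{\mathcal H}
\newcommand{\al}{\alpha}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\Ld}{\Lambda}
\newcommand{\les}{\lesssim}
\newcommand{\lea}{\lessapprox}
\newcommand{\ind}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
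\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\vl}{v_{\mathrm{lin}}}

\begin{document}

\title[3-$d$ cubic SNLW via Coulomb bounds]
{Three-dimensional stochastic cubic wave equation with almost
space-time white noise via Coulomb bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the renormalized stochastic cubic wave equation on $\T^3$,
driven by a space-time white noise smoothed by $\al$ derivatives.
Oh, Wang, and Zine (2021) proved its local well-posedness for every
$\al>0$, using multilinear counting estimates and random tensor
estimates. We give a short proof of their theorem that uses neither.
We bound the covariance of the stochastic convolution and the time
integral of the wave kernel by the Coulomb potential $|x|^{-1}$.
The stochastic terms are then estimated by Young's inequality, and the
random operator by finite speed of propagation and a second moment
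computation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The renormalized stochastic wave equation}

We revisit the Cauchy problem for the renormalized stochastic cubic
nonlinear wave equation (SNLW) on $\T^3=(\R/2\pi\Z)^3$:
\begin{equation}\label{SNLW}
\partial_t^2u+(1-\Delta)u+u^3-\infty\cdot u=\Ld^{-\al}\xi,
\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1).
\end{equation}
Here $\Ld=(1-\Delta)^{1/2}$, and $\xi=\sum_{n\in\Z^3}\dot\beta_n(t)e^{in\cdot x}$
is a space-time white noise. The $\beta_n$ are complex Brownian motions
with $\E|\beta_n(t)|^2=|t|$, independent apart from the relation
$\beta_{-n}=\overline{\beta_n}$.

Let $\pi_N$ be the sharp projection onto the frequencies $|n|\le N$, and put
\[
\I F(t)=\int_0^t\frac{\sin((t-t')\Ld)}{\Ld}F(t')\,dt',\qquad
\psi_N=\I(\Ld^{-\al}\pi_N\xi),\qquad
\sigma_N(t)=\E\,\psi_N(t,x)^2 .
\]
When $\al\le\frac12$, we have $\sigma_N(t)\to\infty$ for every $t\ne0$.
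Equation \eqref{SNLW} is understood as the limit of
\begin{equation}\label{SNLWN}
\partial_t^2u_N+(1-\Delta)u_N+u_N^3-3\sigma_Nu_N=\Ld^{-\al}\pi_N\xi,
\qquad (u_N,\partial_tu_N)|_{t=0}=(u_0,u_1).
\end{equation}
Our goal is a simpler proof of the main theorem of Oh, Wang, and
Zine~\cite{OWZ}.

\begin{theorem}\label{THM}
Let $0<\al\le\frac12$, $s>\frac12$, and
$(u_0,u_1)\in H^s(\T^3)\times H^{s-1}(\T^3)$. There is an almost surely
positive stopping time $T$ such that the following statements hold
almost surely.
\begin{itemize}
\item[(i)] The solutions $u_N$ of \eqref{SNLWN} exist on $[-T,T]$. They
converge to a process $u$ in $C([-T,T];H^{\al-\frac12-\eps}(\T^3))$ for
every $\eps>0$.
\item[(ii)] The limit is the unique solution of \eqref{SNLW} in the
following sense. We have $u=\psi-Y+v$, where $\psi=\lim\psi_N$,
$Y=\lim\I(\psi_N^3-3\sigma_N\psi_N)$, and $v$ is the only solution of the
limiting equation \eqref{veq} in
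$X^{\frac12+4\dl,\frac12+\dl}([-T,T])$, for small $\dl=\dl(\al,s)>0$.
\item[(iii)] The limit is non-trivial. It is not zero, and it is not the
solution of the linear problem, with or without the noise.
\end{itemize}
\end{theorem}

The notion of uniqueness in (ii) is that of \cite{OWZ}.

For the analogous problem with random initial data, the range
$\al>\frac12$ is covered by Burq and Tzvetkov \cite{BT}. Oh, Pocovnicu,
and Tzvetkov \cite{OPT} reached $\al>\frac14$ by a second order
expansion. Rougher problems call for multilinear dispersive smoothing.
This was exploited by Gubinelli, Koch, and Oh \cite{GKO} for the
quadratic equation, and by Bringmann \cite{Bring} for a Hartree
nonlinearity. Bringmann, Deng, Nahmod, and Yue \cite{BDNY} later treated
the endpoint $\al=0$ with Gibbsian initial data, by a much more elaborate
argument.

The proof in \cite{OWZ} treats the cubic, quartic, quintic, and septic
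stochastic terms one at a time in Fourier space, and reduces them to six
counting lemmas from \cite{Bring}. A random operator is then controlled by
a further tensor bound from \cite{Bring} and by the random tensor estimate
of Deng, Nahmod, and Yue \cite{DNY}, which develops an argument of Bourgain
\cite{Bo96}. Kaneshiro \cite{Kan} has since given a shorter proof of the
random tensor estimate. This simplifies one ingredient, but the counting
is still needed.

None of these results is used here. Our inputs are the classical
Strichartz and $X^{s,b}$ linear estimates, the product formula for
multiple Wiener integrals, and hypercontractivity. The argument covers
the whole range of $\al$ at once.

We keep from \cite{OPT,Bring,OWZ} the second order expansion, the use of
$X^{s,b}$-spaces, and the idea of regarding the Wick square as a random
operator. Our deterministic step is a variant of the one in \cite{OWZ}.
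What is new is the stochastic step, Section~\ref{SEC:sto}. Physical space
estimates for random waves have precedents. Dalang and Sanz-Sol\'e
\cite{DS} pair the three-dimensional wave kernel with Riesz-type
covariances. Zine \cite{Zine} proves nonlinear smoothing for the
two-dimensional sine-Gordon model by a physical space approach to
$X^{s,b}$-norms. Power counting for singular kernels is standard in the
parabolic theory \cite{Hairer}.

\begin{remark}
We prove only those bounds on the stochastic terms that the theorem
needs, and do not try to recover the regularities obtained for each of
them in \cite{OWZ}. The sign of the nonlinearity plays no role. The
method does not reach $\al=0$, since the factor $N^{-\al}$ in
\eqref{rate} is its only source of convergence.
\end{remark}

\subsection{Outline of the proof}

For a centered Gaussian field $\psi$ with variance $\sigma$, write
$V=\wick{\psi^2}=\psi^2-\sigma$ and $\wick{\psi^3}=\psi^3-3\sigma\psi$, and set
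\begin{equation}\label{data}
\begin{aligned}
Y&=\I(\wick{\psi^3}),& U&=a^2-\sigma=V-2\psi Y+Y^2,\\
a&=\psi-Y,& B&=a^3-3\sigma a-\wick{\psi^3}=-3VY+3\psi Y^2-Y^3 .
\end{aligned}
\end{equation}
We call $\Xi(\psi)=(a,U,B,Y)$ the enhanced data set of $\psi$, and write
$\Xi_N=\Xi(\psi_N)=(a_N,U_N,B_N,Y_N)$. Let
$\vl=\cos(t\Ld)u_0+\Ld^{-1}\sin(t\Ld)u_1$. Then $u_N=a_N+v$ solves
\eqref{SNLWN} if and only if
\begin{equation}\label{veq}
v=\vl-\I\NN(v),\qquad \NN(v)=v^3+3av^2+3Uv+B,
\end{equation}
with $(a,U,B)=(a_N,U_N,B_N)$. We solve \eqref{veq} by contraction at a
regularity just above $\frac12$. The main task is to prove that $\Xi_N$
converges, and we do this in three steps.

\smallskip\noindent
$\bullet$ \textbf{Coulomb bounds.}
The covariance of $\psi_N$ is $O(|x-x'|^{-1})$, uniformly in the two time
variables. The wave kernel, essentially $\dl_0(t-|x|)/(4\pi|x|)$, has time
integral $O(|x|^{-1})$. After integrating out time, we are therefore left
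with convolutions of powers of $|x|$ on $\T^3$. They show that, up to a
factor $N^{0+}$, the covariance of $a$ is dominated by $|x-x'|^{-1}$ and
those of $U$ and $B$ by $|x-x'|^{-2}$.

\smallskip\noindent
$\bullet$ \textbf{One multiplier estimate.}
Any Wiener chaos $F$ with covariance dominated by $|x-x'|^{-2}$ essentially
maps $X^{\frac12,\frac12}$ into $X^{-\frac12,-\frac12}$ by multiplication.
To see this for an input of frequency $L$, we cut time into intervals of
length $L^{-1}$. On each interval waves travel a distance $L^{-1}$, so the
operator norm is controlled by the $L^2$-norms of the columns of its
kernel. This single estimate handles both $Uv$ and $B=B\cdot1$.

\smallskip\noindent
$\bullet$ \textbf{Convergence from boundedness.}
The first two steps lose a small power of $N$, but they use only the
covariance bound. For $N\le N'\le2N$ they therefore apply to
$\psi_N+r(\psi_{N'}-\psi_N)$ with $r$ as large as $N^\al$. The enhanced
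data set of this field is a polynomial in $r$, so its values at $r=0$ and
$r=1$ must be close. No difference estimates are needed.

\medskip\noindent
$\bullet$ \textbf{Organization of the paper.}
Section~\ref{SEC:basic} collects the basic lemmas. In
Section~\ref{SEC:LWP} we state the convergence of $\Xi_N$ and deduce
Theorem~\ref{THM}. Section~\ref{SEC:sto} proves this convergence.

\section{Notations and basic lemmas}\label{SEC:basic}

We work on $Q=[0,1]\times\T^3$, with points $z=(t,x)$ and $z'=(t',x')$.
The torus carries the normalized Lebesgue measure, and $|x|$ is the
distance from $x\in\T^3$ to the origin. ``Frequency'' always means spatial
frequency, and $\jb n=(1+|n|^2)^{1/2}$.

The letters $L$ and $M$ denote dyadic numbers $\ge1$. Fix a smooth even
function $\varphi$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.
Let $P_{\le M}$ have symbol $\varphi(|n|/M)$. Set $P_1=P_{\le1}$ and
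$P_M=P_{\le M}-P_{\le M/2}$ for $M\ge2$, and let $\varphi_M(|n|)$ be the
symbol of $P_M$. Throughout,
\[
\dl=\min\big(\tfrac{\al}{22},\tfrac14(s-\tfrac12)\big);
\]
any smaller positive value works as well.

\subsection{Fourier restriction norms and Strichartz estimates}

The $X^{s,b}$-spaces of Bourgain and Klainerman--Machedon are defined by
\[
\|v\|_{X^{s,b}}=\big\|\jb n^s\jb{|\tau|-\jb n}^b\,\widehat v(\tau,n)\big\|_{L^2_\tau\ell^2_n}.
\]
Splitting $\widehat v$ according to the sign of $\tau$ gives
\begin{equation}\label{rep}
v(t)=\sum_\pm\int_\R e^{i\ld t}e^{\pm it\Ld}g_{\pm,\ld}\,d\ld,\qquad
\|v\|_{X^{s,b}}^2\sim\sum_\pm\int_\R\jb\ld^{2b}\|g_{\pm,\ld}\|_{H^s}^2\,d\ld .
\end{equation}
In particular, $X^{s,b}\subset C_tH^s_x$ for $b>\frac12$, and
$X^{s,b}\subset L^4_tH^s_x$ for $b>\frac14$. We set
\[
X=X^{\frac12+4\dl,\frac12+\dl},\qquad X'=X^{-\frac12+4\dl,-\frac12+2\dl},
\]
and write $X_T$ and $X'_T$ for the restrictions to $(0,T)$ with the
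quotient norms.

We use two classical facts. The first is the Strichartz estimate
\cite{KT}, which passes to $\T^3$ by finite speed of propagation and to
$X^{s,b}$ by \eqref{rep}:
\begin{equation}\label{Str}
X^{\frac32-\frac4p,b}\subset L^p(Q),\qquad 4\le p<\infty,\quad b>\tfrac12 .
\end{equation}
The second is the linear estimate \cite[Lemma 2.1]{GTV}, applied to the two
half-waves: for $0<T\le1$,
\begin{equation}\label{lin}
\|\vl\|_{X_1}\les\|(u_0,u_1)\|_{H^s\times H^{s-1}},\qquad
\|\I F\|_{X_T}\les T^\dl\|F\|_{X'_T}.
\end{equation}

The coefficient $a$ in \eqref{veq} is measured in the norm
\[
\|a\|_{\B_T}=\sum_MM^{-\frac12+4\dl}\|P_Ma\|_{L^4([0,T];L^\infty_x)} .
\]

\begin{lemma}\label{LEM:tri}
For $0<T\le1$, we have
\[
\|v_1v_2v_3\|_{X'_T}\les\prod_{j=1}^3\|v_j\|_{X_T},\qquad
\|av_1v_2\|_{X'_T}\les\|a\|_{\B_T}\|v_1\|_{X_T}\|v_2\|_{X_T}.
\]
\end{lemma}

\begin{proof}
Normalize $\|v_j\|_X=1$ and test on $[0,T]\times\T^3$ against a unit vector
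$\phi$ of $X^{\frac12-4\dl,\frac12-2\dl}$, the dual of $X'$. By
\eqref{Str}, $v_j$ is bounded in $L^p(Q)$ with $\frac1p=\frac14-\dl$.
Interpolating $X^{\frac12,\frac12+\dl}\subset L^4(Q)$ with
$X^{0,0}\subset L^2(Q)$ shows that $\phi$ is bounded in $L^q(Q)$ with
$\frac1q=\frac14+2\dl$. Since $\frac3p+\frac1q\le1$, H\"older's inequality
gives the first bound.

For the second, fix $M$. Write $f^{\rm lo}=P_{\le M/16}f$ (zero if $M<16$)
and $f^{\rm hi}=f-f^{\rm lo}$. The product
$v_1^{\rm lo}v_2^{\rm lo}\phi^{\rm lo}$ is orthogonal to $P_Ma$. The rest of
$v_1v_2\phi$ is
\[
v_1v_2\phi^{\rm hi}+v_1^{\rm hi}v_2\phi^{\rm lo}+v_1^{\rm lo}v_2^{\rm hi}\phi^{\rm lo}.
\]
We have $\|\phi^{\rm hi}\|_{L^4_tL^2_x}\les M^{-\frac12+4\dl}$ and
$\|v_j^{\rm hi}\|_{L^\infty_tL^2_x}\les M^{-\frac12-4\dl}$. Bernstein's
inequality gives
$\|\phi^{\rm lo}\|_{L^2_tL^4_x}\les M^{6\dl}\|\phi\|_{L^q(Q)}$. Placing the
remaining factors in $L^4(Q)$, we see that each of the three terms is
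$O(M^{-\frac12+4\dl})$ in $L^{4/3}_tL^1_x$. Now pair with $P_Ma$ and sum
over $M$.
\end{proof}

\subsection{On radial Fourier sums}

Let $b\in C_c^\infty(\R)$ be even and let $x\in[-\pi,\pi]^3\setminus\{0\}$.
Poisson summation and polar coordinates give
\begin{equation}\label{Poi}
\sum_{n\in\Z^3}b(|n|)e^{in\cdot x}
=\sum_{y\in x+2\pi\Z^3}\frac{2\pi}{i|y|}\int_\R r\,b(r)e^{ir|y|}\,dr .
\end{equation}
Every term with $y\ne x$ has $|y|\ge\pi$. Both Coulomb bounds come from
this formula.

\begin{lemma}[wave kernel]\label{LEM:ker}
Let $m(r)$ be one of $\varphi_M(r)$, $\varphi_M(r)^2$, and
$M\jb r^{-1}\varphi_M(r)$. Put
$k(t,x)=\sum_nm(|n|)e^{it\jb n+in\cdot x}$. Then, for $|t|\le1$ and any
$\kappa\ge3$,
\begin{equation}\label{ker}
|k(t,x)|\les_\kappa\frac{M^2}{|x|}\jb{M(|x|-|t|)}^{-\kappa},
\qquad\text{and hence}\qquad
\int_{-1}^1|k(t,x)|\,dt\les\frac M{|x|}.
\end{equation}
\end{lemma}

\begin{proof}
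For $M=1$ the kernel is bounded, which suffices. For $M\ge2$, apply
\eqref{Poi} and write $e^{it\jb r}=e^{it|r|}e^{it(\jb r-|r|)}$. The amplitude
$r\,m(r)e^{it(\jb r-|r|)}$ is supported where $|r|\sim M$, and its $j$th
derivative is $O(M^{1-j})$. Integration by parts bounds the term indexed by
$y$ by $CM^2|y|^{-1}\jb{M(|y|-|t|)}^{-\kappa}$. The terms with $y\ne x$ add
up to $O(M^{2-\kappa})$, which is also acceptable.
\end{proof}

\begin{lemma}[covariance]\label{LEM:cov}
Let $\C_N(z,z')=\E[\psi_N(z)\psi_N(z')]$ and $w_N(x)=(N^{-1}+|x|)^{-1}$. For
$z,z'\in Q$ and $1\le N\le N'\le2N$,
\[
|\C_N(z,z')|\les w_N(x-x'),\qquad
|(\C_{N'}-\C_N)(z,z')|\les N^{-2\al}w_N(x-x').
\]
\end{lemma}

\begin{proof}
By It\^o's isometry,
\[
\C_N(z,z')=\sum_{|n|\le N}e^{in\cdot(x-x')}
\bigg\{\frac{\min(t,t')\cos((t-t')\jb n)}{2\jb n^{2+2\al}}+O(\jb n^{-3-2\al})\bigg\},
\]
where the error terms do not depend on $N$. The triangle inequality gives
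the bounds $N$ and $N^{1-2\al}$, which settle the case $|x-x'|\le N^{-1}$.

Otherwise, note first that the error terms contribute $O(1)$ to $\C_N$ and
$O(N^{-2\al})$ to $\C_{N'}-\C_N$. Next replace $\ind_{|n|\le N}$ by
$\chi_N(|n|)$. Here $\chi_N$ is even, equals $1$ on $[0,N]$, vanishes on
$[N+1,\infty)$, and has derivatives bounded uniformly in $N$. This affects
$O(N^2)$ lattice points and so costs $O(N^{-2\al})$. Do the same for $N'$.

We are left with \eqref{Poi} for
$b(r)=\chi(r)\jb r^{-2-2\al}\cos((t-t')\jb r)$, where $\chi=\chi_N$ or
$\chi=\chi_{N'}-\chi_N$. Integrating by parts three times in the terms
with $|y|\ge\pi$, we obtain the bound
\[
\frac C{|x-x'|}\sum_{j=0}^3\|\partial_r^j(rb)\|_{L^1(\R)}
\les\frac1{|x-x'|}\int_{\operatorname{supp}\chi}\jb r^{-1-2\al}\,dr .
\]
The last integral is $O(1)$ in the first case and $O(N^{-2\al})$ in the
second.
\end{proof}

\subsection{Tools from Gaussian analysis}

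We refer to \cite[Chapter 1]{Nua} for the facts recalled here. Let $I_k$ be
the $k$-fold Wiener integral with respect to $\xi$, and let $\HH_{\le k}$ be
the sum of the Wiener chaoses of order at most $k$. Distinct chaoses are
orthogonal, and $\E|I_k(g)|^2\le k!\|g\|_{L^2}^2$, with equality for
symmetric $g$. Hypercontractivity and Minkowski's inequality give
\begin{equation}\label{hyp}
\big(\E\|Z\|^p\big)^{1/p}\le(p-1)^{k/2}\big(\E\|Z\|^2\big)^{1/2},\qquad p\ge2,
\end{equation}
for any Hilbert space valued $Z$ with coordinates in $\HH_{\le k}$.

Let $\psi(z)=I_1(h_z)$ be a continuous Gaussian field with covariance
$\C(z,z')=\jb{h_z,h_{z'}}_{L^2}$. Given a finite sum $G=\sum_kI_k(g_k)$ with
symmetric kernels, define the Wick product and the Malliavin derivative in
the direction $h_z$ by
\[
\wick{\psi^j(z)}\diamond G=\sum_kI_{j+k}(h_z^{\otimes j}\otimes g_k),\qquad
D_zG=\sum_kk\,I_{k-1}(g_k\otimes_1h_z),
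\]
where $\otimes_1$ is the contraction of one variable. The operator $D_z$
obeys the Leibniz rule, and $D_z\psi(z')=\C(z,z')$. The product formula
\cite[Proposition 1.1.3]{Nua} reads
\begin{equation}\label{prod}
\begin{aligned}
\psi(z)G&=\psi(z)\diamond G+D_zG,\\
V(z)G&=V(z)\diamond G+2\psi(z)\diamond D_zG+D_z^2G .
\end{aligned}
\end{equation}

\begin{lemma}\label{LEM:wick}
Let $G$ be a real, mean-square continuous field on $Q$ with values in
$\HH_{\le9-j}$. For every complex measure $\mu$ on $Q$,
\[
\E\bigg|\int\wick{\psi^j(z)}\diamond G(z)\,d\mu(z)\bigg|^2
\le9!\iint\C(z,z')^j\,\E[G(z)G(z')]\,d\mu(z)\,d\bar\mu(z').
\]
\end{lemma}

\begin{proof}
Write $G(z)=\sum_kI_k(g_{k,z})$ with symmetric kernels. By orthogonality,
the left side is at most
$9!\sum_kk!\,\|\int h_z^{\otimes j}\otimes g_{k,z}\,d\mu(z)\|_{L^2}^2$.
Expanding the squares gives the right side.
\end{proof}

\section{Local well-posedness}\label{SEC:LWP}

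\subsection{On the enhanced data set}

We extend functions on $Q$ by zero. Let $\M$ be the closure in
$\mathcal L(X,X')$ of the operators of multiplication by functions in
$C(Q)$. Multiplication is local in time, and this property passes to the
closure. Hence every $U\in\M$ induces an operator $X_T\to X'_T$, whose norm
we denote by $\|U\|_{\M_T}\le\|U\|_\M$. Set
\[
\XX=\B_1\times\M\times X'\times C([0,1];L^2(\T^3)).
\]
The following proposition is proved in Section~\ref{SEC:sto}.

\begin{proposition}\label{PROP:conv}
The sequence $\Xi_N$ converges almost surely in $\XX$.
\end{proposition}

\subsection{Proof of Theorem \ref{THM}}

We begin with the deterministic statement.

\begin{proposition}\label{PROP:LWP}
There is $c>0$ with the following property. Let $\vl$ be any element of
$X_1$, let $(a,U,B)\in\B_1\times\M\times X'$, and let $0<T\le1$. Suppose that
\[
1+\|\vl\|_{X_1}+\|a\|_{\B_T}+\|U\|_{\M_T}+\|B\|_{X'_T}\le R,\qquad T^\dl R^2\le c .
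\]
Then \eqref{veq} has a unique solution $v\in X_T$. Under these bounds, $v$
is a Lipschitz function of $(a,U,B)$.
\end{proposition}

\begin{proof}
By \eqref{lin} and Lemma~\ref{LEM:tri}, any $v,\tilde v$ in the ball of
radius $2R$ of $X_T$ satisfy
\[
\|\I\NN(v)\|_{X_T}\les T^\dl R^3,\qquad
\|\I\NN(v)-\I\NN(\tilde v)\|_{X_T}\les T^\dl R^2\|v-\tilde v\|_{X_T}.
\]
For small $c$, the map $v\mapsto\vl-\I\NN(v)$ is thus a contraction of this
ball. Since $\NN(v)$ is affine in $(a,U,B)$, the same estimates give the
Lipschitz dependence. Finally, suppose that two solutions in $X_T$, of any
size, agree up to a time $t_0\in[0,T)$. The difference estimate on a short
interval starting at $t_0$ shows that they agree beyond $t_0$. This proves
uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM}]
We treat positive times. Negative times follow by reversing the noise and
the sign of $u_1$. The smaller of the two resulting times is a stopping
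time for the usual augmentation of the filtration generated by
$\xi|_{[-t,t]}$.

\smallskip\noindent
$\bullet$ \textbf{The stopping time.} For $0<t\le1$, put
\[
R(t)=1+\|\vl\|_{X_1}+\sup_N\big(\|a_N\|_{\B_t}+\|U_N\|_{\M_t}+\|B_N\|_{X'_t}\big).
\]
This process is adapted and nondecreasing, and it is almost surely finite by
Proposition~\ref{PROP:conv}. It is also left-continuous. Indeed, weak
compactness of bounded sets in $X'$ gives
$\|F\|_{X'_t}=\sup_{t'<t}\|F\|_{X'_{t'}}$. The same identity follows for
$\M_t$, and it is clear for $\B_t$. Therefore
\[
T=\max\{t\in(0,1]:t^\dl R(t)^2\le c\}
\]
is well defined and positive. It is a stopping time, because
$\{T\ge t\}=\{t^\dl R(t)^2\le c\}$ for $0<t\le1$.

\smallskip\noindent
$\bullet$ \textbf{Convergence and uniqueness.}
Proposition~\ref{PROP:LWP} applies on $[0,T]$ to every $\Xi_N$ and to their
limit. It gives unique solutions $v_N,v\in X_T$, and $v_N\to v$ in
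$X_T\subset C([0,T];H^{\frac12})$. Since $Y_N\in X_1$, the function
$u_N=\psi_N-Y_N+v_N$ is the unique solution of \eqref{SNLWN} in
$\psi_N+X_T$. By Proposition~\ref{PROP:conv}, $Y_N\to Y$ in $C([0,1];L^2)$.

The Fourier coefficients of $\psi=\I(\Ld^{-\al}\xi)$ are
\[
\widehat\psi(t,n)=\jb n^{-1-\al}\int_0^t\sin((t-t')\jb n)\,d\beta_n(t').
\]
Expanding the sine and applying Doob's inequality gives
$\E\sup_{t\le1}|\widehat\psi(t,n)|^2\les\jb n^{-2-2\al}$. Hence
$\sum_n\jb n^{2\al-1-2\eps}\sup_{t\le1}|\widehat\psi(t,n)|^2<\infty$ almost
surely, and $\psi_N\to\psi$ in $C([0,1];H^{\al-\frac12-\eps})$. Since
$\al\le\frac12$, this proves (i) and (ii).

\smallskip\noindent
$\bullet$ \textbf{Non-triviality.}
For $t>0$, the $\widehat\psi(t,n)$ are Gaussian, independent up to
conjugation, and their variances have infinite sum. So almost surely
$\psi(t)\notin L^2$ for all rational $t>0$. Since $u-\psi\in C([0,T];L^2)$,
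the process $u$ is neither $0$ nor $\vl$.

Let $E$ be the event that $\Xi_N$ and $\psi_N$ converge and that
$u=\vl+\psi$ near $t=0$. Suppose that $E$ has positive probability. Let
$\gamma(t)=t^2$ and $h=\gamma''+\gamma$, so that $\I h=\gamma$. The component
of $\xi$ along $h\in L^2(Q)$ is a Gaussian variable independent of the rest
of $\xi$. By Fubini's theorem, some realization $\xi\in E$ satisfies
$\xi+rh\in E$ for infinitely many $r\in\R$.

Replacing $\xi$ by $\xi+rh$ in \eqref{SNLWN} amounts to keeping $\Xi_N$ and
replacing $\vl$ by $\vl+r\gamma$ in \eqref{veq}. By
Proposition~\ref{PROP:LWP}, the corresponding limit near $t=0$ is
$\psi-Y+v^r$, where $v^r=\vl+r\gamma-\I\NN(v^r)$. If $\xi+rh\in E$, this
limit also equals $\vl+\psi+r\gamma$. Then $v^r=v+r\gamma$, and so
\[
\I\NN(v+r\gamma)=\I\NN(v)\quad\text{near }t=0 .
\]
The left side is a cubic polynomial in $r$. Taking four values of $r$, we
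find that its leading coefficient $\I(\gamma^3)$ vanishes near $t=0$, which
is false. This proves (iii).
\end{proof}

\section{Bounds on the stochastic terms}\label{SEC:sto}

Until Subsection~\ref{SUB:conv}, we fix a dyadic $N\ge2$ and write $w=w_N$.

\begin{definition}
A continuous real Gaussian field $\psi(z)=I_1(h_z)$ on $Q$ is
\emph{admissible at scale $N$}, with constant $C_0$, if its frequencies lie
in $\{|n|\le N\}$ and $|\C(z,z')|\le C_0\,w(x-x')$.
\end{definition}

For a random or deterministic $Z\ge0$ and a number $A>0$, we write
$Z\lea A$ if
\[
\|Z\|_{L^p(\Omega)}\le C_{p,\eta}N^\eta A\qquad\text{for all }p<\infty\text{ and }\eta>0 .
\]
The constant may depend on $C_0$ and $\dl$, but on no other parameter. This
is a moment version of the stochastic domination of \cite{EKY}. Such bounds
can be multiplied, summed, and integrated, and they absorb powers of
$\log N$. Two further rules will be used.
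\begin{itemize}
\item[(a)] For Hilbert space valued $Z$ with coordinates in $\HH_{\le9}$,
the bound $\E\|Z\|^2\lea A^2$ implies $\|Z\|\lea A$. This is \eqref{hyp}.
\item[(b)] Let $Z(y)$ be a Hilbert space valued trigonometric polynomial on
$\T^3$ of degree $O(N)$. If $\|Z(y)\|\lea A$ uniformly in $y$, then
$\sup_y\|Z(y)\|\lea A$. This follows from Bernstein's inequality
$\|Z\|_{L^\infty_y}\les N^{3/p}\|Z\|_{L^p_y}$ with $p$ large. Similarly, a
maximum of $O(N^2)$ variables that are uniformly $\lea A$ is $\lea A$.
\end{itemize}

We shall prove the following bound and then deduce
Proposition~\ref{PROP:conv} from it.

\begin{proposition}\label{PROP:bound}
If $\psi$ is admissible at scale $N$, then $\|\Xi(\psi)\|_\XX\lea N^{10\dl}$.
\end{proposition}

\subsection{Covariances of the stochastic terms}

\begin{definition}
A continuous real field $F$ on $Q$ with values in $\HH_{\le9}$ is \emph{of
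type $j$} if there is a continuous deterministic kernel $\Gamma$ such that
$|\Gamma(z,z')|\lea w(x-x')^j$ and
\begin{equation}\label{type}
\E\bigg|\int F\,d\mu\bigg|^2\le\iint\Gamma(z,z')\,d\mu(z)\,d\bar\mu(z')
\end{equation}
for every complex measure $\mu$ on $Q$.
\end{definition}

Sums of fields of type $j$ are of type $j$. Type $j$ implies type $j+1$,
since $w\gtrsim1$. Type $0$ means simply that $\E F(z)^2\lea1$ uniformly in
$z$. By (a), a product of fields of type $0$ is of type $0$, provided it
stays in $\HH_{\le9}$. Lemma~\ref{LEM:wick} says that
\begin{equation}\label{rule}
G\text{ of type }0,\text{ with values in }\HH_{\le9-j}
\quad\Longrightarrow\quad
\wick{\psi^j}\diamond G\text{ of type }j .
\end{equation}
In particular, $\psi$ is of type $1$ and $V$ is of type $2$.

\begin{lemma}\label{LEM:types}
If $\psi$ is admissible, then $Y$ is of type $0$, $a$ is of type $1$, and
$U$ and $B$ are of type $2$.
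\end{lemma}

\begin{proof}
Let $K(z,z')$ be the kernel of $P_{\le4N}\I$. Summing \eqref{ker} over
$M\le4N$ gives
\begin{equation}\label{Coul}
\int_0^1|K(z,z')|\,dt'\lea|x-x'|^{-1}.
\end{equation}
Put $Y_1(z)=D_zY(z)$ and $Y_2(z)=D_z^2Y(z)$. Since $\wick{\psi^3}$ has
frequencies at most $3N$, we have
\begin{gather*}
Y(z)=\int_QK(z,z')\,\wick{\psi^3(z')}\,dz',\qquad
Y_1(z)=3\int_QK(z,z')\,\C(z,z')V(z')\,dz',\\
Y_2(z)=6\int_QK(z,z')\,\C(z,z')^2\psi(z')\,dz'.
\end{gather*}
We compute covariances using
$\E[\wick{\psi^j(z)}\,\wick{\psi^j(z')}]=j!\,\C(z,z')^j$. We bound each $\C$
by $C_0w$ and then integrate out both time variables by \eqref{Coul}.
Young's inequality on $\T^3$ gives
\begin{align*}
\E\,Y(z)^2&\lea\iint\frac{w(y-y')^3}{|y|\,|y'|}\,dy\,dy'
\le\big\||y|^{-1}\big\|_{L^2}^2\|w^3\|_{L^1}\lea1,\\
\E\,Y_1(z)^2&\lea\iint\frac{w(y)}{|y|}\,w(y-y')^2\,\frac{w(y')}{|y'|}\,dy\,dy'
\le\big\||y|^{-1}w\big\|_{L^{3/2}}^2\|w^2\|_{L^{3/2}}\lea1 .
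\end{align*}
So $Y$ and $Y_1$ are of type $0$. In the same way,
\[
|\E[Y_2(z)Y_2(z')]|\lea(\nu*w*\nu)(x-x'),\qquad \nu(y)=|y|^{-1}w(y)^2 .
\]
We claim that $\nu*w\lea w$. In $\int\nu(y)w(x-y)\,dy$, the region
$|x-y|\ge|x|/2$ contributes at most $2w(x)\|\nu\|_{L^1}\lea w(x)$. On the
remaining region, $\nu(y)\les|x|^{-1}w(x)^2$ and $w(x-y)$ has integral
$O(|x|^2)$, so the contribution is $O(|x|w(x)^2)=O(w(x))$. This proves the
claim, and $Y_2$ is of type $1$.

Finally, \eqref{prod} gives
\[
\psi Y=\psi\diamond Y+Y_1,\qquad
\psi Y^2=\psi\diamond Y^2+2YY_1,\qquad
VY=V\diamond Y+2\psi\diamond Y_1+Y_2 .
\]
The fields $Y^2$, $Y^3$, and $YY_1$ are of type $0$. By \eqref{rule},
$\psi Y$ and $\psi Y^2$ are of type $1$, and $VY$ is of type $2$. The lemma
now follows from \eqref{data}.
\end{proof}

\subsection{Random multipliers}

\begin{lemma}\label{LEM:mult}
If $F$ is of type $2$ and has frequencies at most $9N$, then
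$\|F\|_\M\lea N^{10\dl}$.
\end{lemma}

\begin{proof}
Taking a point mass in \eqref{type} gives $\E F(z)^2\lea N^2$. By (a) and
(b),
\begin{equation}\label{crude}
\|F\|_{L^2_tL^\infty_x}\lea N .
\end{equation}
Below, $L,M\le64N$, and $\eps_1,\eps_2\in\{\pm1\}$. We write $k_M(t,\cdot)$
and $\tilde k_M(t,\cdot)$ for the kernels of $P_Me^{it\Ld}$ and
$P_M^2e^{it\Ld}$.

\smallskip\noindent
$\bullet$ \textbf{Step 1: a second moment bound.}
For every bounded deterministic function $f$ on $Q$, we claim that
\begin{equation}\label{second}
\bigg\|\int_0^1P_Me^{i\eps_1t\Ld}\big(F(t)f(t)\big)\,dt\bigg\|_{L^2_x}
\lea M^{\frac12}\|f\|_{L^2(Q)} .
\end{equation}
The value of this function at $y\in\T^3$ is $\int F\,d\mu$, where
$d\mu=k_M(\eps_1t,y-x)f(z)\,dz$. Apply \eqref{type}, and integrate in $y$
before taking absolute values. The second moment of the left side of
\eqref{second} is then at most
\[
\iint\Gamma(z,z')\,\tilde k_M\big(\eps_1(t-t'),x'-x\big)f(z)\overline{f(z')}\,dz\,dz'
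\lea\|w^2\tilde k_M\|_{L^1([-1,1]\times\T^3)}\|f\|_{L^2(Q)}^2 .
\]
By \eqref{ker}, the $L^1$-norm is $\les M\int w(x)^2|x|^{-1}dx\lea M$.
Rule (a) gives \eqref{second}.

\smallskip\noindent
$\bullet$ \textbf{Step 2: free waves.}
We claim that, uniformly in $\ld\in\R$,
\begin{equation}\label{free}
\|A_\ld\|_{L^2\to L^2}\lea(LM)^{\frac12},\qquad
A_\ld=\int_0^1e^{i\ld t}P_Me^{i\eps_1t\Ld}F(t)\,e^{i\eps_2t\Ld}P_L\,dt .
\end{equation}
The adjoint has the same form, so we may assume that $L\le M$. Cut $[0,1]$
into $L$ intervals $J=[t_0,t_0+L^{-1}]$. Up to unitary factors on the two
sides, the contribution of $J$ is the operator $A$ with kernel
\[
A(x,y)=\int_J\int_{\T^3}e^{i\ld t}\,k_M\big(\eps_1(t-t_0),x-x'\big)\,F(t,x')\,
k_L\big(\eps_2(t-t_0),x'-y\big)\,dx'\,dt .
\]
It suffices to prove that $\|A\|_{L^2\to L^2}\lea(M/L)^{\frac12}$.

Apply \eqref{second} with
$f(t,x')=\ind_J(t)e^{i\ld t}k_L(\eps_2(t-t_0),x'-y)$. By Plancherel's
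theorem, $\|f\|_{L^2(Q)}^2\les L^{-1}L^3$. Together with (b), this gives
\[
\sup_y\|A(\cdot,y)\|_{L^2}\lea M^{\frac12}L .
\]
Fix $\eta>0$ and let $\rho=4N^\eta/L$. Split $A=A^{\rm near}+A^{\rm far}$
according to whether $|x-y|\le\rho$ or not. By the Cauchy--Schwarz
inequality in $y$,
\[
\|A^{\rm near}g\|_{L^2}^2\les\rho^3\iint|A(x,y)|^2|g(y)|^2\,dy\,dx
\le\rho^3\sup_y\|A(\cdot,y)\|_{L^2}^2\,\|g\|_{L^2}^2 .
\]
Hence $\|A^{\rm near}\|_{L^2\to L^2}\lea N^{3\eta/2}(M/L)^{\frac12}$.

If $|x-y|>\rho$, then one of $|x-x'|$ and $|x'-y|$ exceeds $\rho/2$, while
$|t-t_0|\le\rho/4$. By \eqref{ker}, the corresponding kernel is
$O(N^{3-\kappa\eta})$, and the other one is $O(N^3)$. Taking $\kappa$ large
and using \eqref{crude}, we get
\[
\|A^{\rm far}\|_{L^2\to L^2}\le\sup_{x,y}|A^{\rm far}(x,y)|
\les N^{-1}\|F\|_{L^1(Q)}\lea1 .
\]
Since $\eta$ is arbitrary, \eqref{free} follows.

\smallskip\noindent
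$\bullet$ \textbf{Step 3: passage to $X^{s,b}$.}
Let $b=\frac12+\dl$. Insert the representation \eqref{rep} for $v$ and for
$\phi$ into $\int_QF\,P_Lv\,\overline{P_M\phi}$. The Cauchy--Schwarz
inequality in the two modulation variables, duality, and \eqref{free} give
\[
\|P_MFP_L\|_{X^{0,b}\to X^{0,-b}}
\les\sum_{\eps_1,\eps_2}\Big\|\jb\ld^{-b}\jb{\ld'}^{-b}
\|A_{\ld-\ld'}\|_{L^2\to L^2}\Big\|_{L^2_{\ld,\ld'}}\lea(LM)^{\frac12}.
\]
On the other hand, $\|P_MFP_L\|_{X^{0,b}\to X^{0,0}}\lea N$ by
\eqref{crude}. We interpolate, giving the second bound the weight
$3\dl/b\le6\dl$. This yields
\[
\|P_MFP_L\|_{X^{0,b}\to X^{0,-\frac12+2\dl}}\lea N^{6\dl}(LM)^{\frac12}.
\]
Restoring the spatial weights, we obtain
\[
\|FP_{\le16N}\|_{X\to X'}
\lea N^{6\dl}\sum_{L,M\le64N}M^{-\frac12+4\dl}L^{-\frac12-4\dl}(LM)^{\frac12}
\lea N^{10\dl}.
\]
It remains to treat $v^{\rm hi}=v-P_{\le16N}v$. The product $Fv^{\rm hi}$
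has frequencies at least $7N$, so
\[
\|Fv^{\rm hi}\|_{X'}
\les N^{-\frac12+4\dl}\|F\|_{L^2_tL^\infty_x}\|v^{\rm hi}\|_{L^\infty_tL^2_x}
\les N^{-1}\|F\|_{L^2_tL^\infty_x}\|v\|_X .
\]
In view of \eqref{crude}, the proof is complete.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP:bound}]
All four components of $\Xi(\psi)$ have frequencies at most $9N$.
Lemmas~\ref{LEM:types} and~\ref{LEM:mult} bound $U$ and $B$ in $\M$.
Applying the multiplier $B$ to a smooth time cutoff equal to $1$ on $[0,1]$
gives $\|B\|_{X'}\les\|B\|_\M$.

The kernel $p_M$ of $P_M$ satisfies $\|p_M\|_{L^1}\les1$ and
$\|p_M\|_{L^\infty}\les M^3$, so $\||p_M|*w\|_{L^\infty}\les M$. Since $a$ is
of type $1$, it follows that $\E|P_Ma(z)|^2\lea M$. By (a) and (b),
$\|P_Ma\|_{L^4_tL^\infty_x}\lea M^{\frac12}$, and therefore
$\|a\|_{\B_1}\lea N^{4\dl}$.

Since $Y$ is of type $0$, we have $\|Y(t)\|_{L^2}\lea1$ for each $t$. By (b),
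the same bound holds for the maximum over $t\in N^{-2}\Z\cap[0,1]$. Moreover,
\[
\sup_t\|\partial_tY(t)\|_{L^2}\le\|\wick{\psi^3}\|_{L^1_tL^2_x}\lea N^{3/2}.
\]
Hence $\sup_t\|Y(t)\|_{L^2}\lea1$.
\end{proof}

\subsection{Convergence}\label{SUB:conv}

\begin{proof}[Proof of Proposition \ref{PROP:conv}]
Now let $N$ and $N'$ be any integers with $1\le N\le N'\le2N$, and put
\[
\psi^r=\psi_N+r(\psi_{N'}-\psi_N),\qquad 0\le r\le N^\al .
\]
The two summands are independent, so $\psi^r$ has covariance
$\C_N+r^2(\C_{N'}-\C_N)$. By Lemma~\ref{LEM:cov}, $\psi^r$ is admissible at
the dyadic scale in $[2N,4N)$, with a constant depending only on $\al$.
Proposition~\ref{PROP:bound} gives, for every finite $p\ge1$,
\[
\sup_{0\le r\le N^\al}\|\Xi(\psi^r)\|_{L^p(\Omega;\XX)}\les_pN^{11\dl}.
\]
By \eqref{data}, $\Xi(\psi^r)=\sum_{j=0}^9r^jc_j$ is a polynomial in $r$.
Lagrange interpolation at the ten points $r=\ell N^\al/9$, $0\le\ell\le9$,
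shows that $\|c_j\|_{L^p(\Omega;\XX)}\les_pN^{11\dl-j\al}$. Consequently,
\begin{equation}\label{rate}
\|\Xi_{N'}-\Xi_N\|_{L^p(\Omega;\XX)}
\le\sum_{j=1}^9\|c_j\|_{L^p(\Omega;\XX)}\les_pN^{11\dl-\al}\le N^{-\al/2}.
\end{equation}
Summing over dyadic scales, we see that $\Xi_N$ has a limit $\Xi$ in
$L^p(\Omega;\XX)$, and that
$\|\Xi_N-\Xi\|_{L^p(\Omega;\XX)}\les_pN^{-\al/2}$. For $p>2/\al$, this gives
$\E\sum_N\|\Xi_N-\Xi\|_\XX^p<\infty$. Hence $\Xi_N\to\Xi$ almost surely.
\end{proof}

\end{document}
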